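\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbf R}
\newcommand{\M}[1]{M_{\langle #1\rangle}}
\newcommand{\ot}{\otimes}

\title[The rank of thin matrix multiplication]{An $n^2+\frac19 n^{4/3}m^{2/3}$ lower bound for the rank of thin matrix multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\M{n,m,n}$ be the multiplication of an $n\times m$ matrix by an $m\times n$ matrix. For fixed $m$ its rank is known to be $n^2+o(n^2)$. We show that the error term is not $O(n)$ for any $m\geq 2$. Combining the substitution method with a covering argument governed by a Young diagram, we prove over every field that $\R(\M{n,m,n})\geq n^2+\frac19 n^{4/3}m^{2/3}$ for $3\le m\le n$, and that $\R(\M{n,2,n})> n^2+\frac1{10}n^{5/4}$.
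\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a field, and let $X,Y,O$ be finite dimensional vector spaces over $\F$. The {\it rank} $\R(T)$ of a bilinear map $T:X\times Y\to O$ is the least $r$ for which there are linear maps $\xi:X\to\F^r$, $\eta:Y\to \F^r$ and $\zeta:\F^r\to O$ with
\begin{equation}\label{decomp}
T(x,y)=\zeta\big(\xi(x)\,\eta(y)\big),
\end{equation}
the product in $\F^r$ being taken coordinatewise. It counts the multiplications in an optimal bilinear algorithm for $T$. We write
$$
\M{l,m,n}:\F^{l\times m}\times \F^{m\times n}\to \F^{l\times n}
$$
for matrix multiplication. This map is a sum of $m$ outer products, and its values span a space of dimension $ln$, so its rank is at least $ln$. We call $\R(\M{l,m,n})-ln$ the {\it excess}.

When $m$ is small, matrices can be multiplied with hardly more than one multiplication per entry of the product. If the entries commute, Winograd's algorithm \cite{Win} computes $\M{n,2,n}$ with $n^2+2n$ multiplications, but it is not bilinear. Hopcroft and Kerr \cite{HK} gave a bilinear algorithm with about $\frac32n^2$ multiplications. In 1976 Brockett and Dobkin \cite{BD} proved that
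$$
\R(\M{n,2,n})=n^2+o(n^2).
$$
By taking Kronecker powers, the same holds for $\M{n,m,n}$ with any fixed $m$. Coppersmith \cite{Cop} later obtained the bound $O(n^2\log^2n)$ with $m$ as large as $n^{0.17}$.

This leaves the question of whether the excess is $O(n)$ for fixed $m$, as it is in Winograd's algorithm. The known lower bounds do not decide it. For $2\le m\le n$, Bl\"aser \cite{Bla} showed that the excess of $\M{n,m,n}$ is at least $mn+m-3$. Landsberg's proof \cite{Lan} that $\R(\M{n,n,n})\ge 3n^2-o(n^2)$ over $\mathbb C$ gives an excess of $(2-o(1))mn$ as $m$ grows. Conner, Harper and Landsberg \cite{CHL} showed that even the border rank of $\M{n,2,n}$ is at least $n^2+1.32n$ for large $n$, and Yang \cite{Yang} has recently given further rank bounds for inner dimension two. To our knowledge, every earlier lower bound on the excess is $O(mn)$. We answer the question in the negative:

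\begin{theorem}\label{main}
Let $m=p+q+1$ with $p,q\geq 1$, and let $h,k$ be positive integers. Then, over every field,
$$
\R(\M{l,m,n})\geq ln+\frac{ln}{hk+2+\frac{l}{hp}+\frac{n}{kq}}.
$$
In particular, for $3\le m\le n$,
$$
\R(\M{n,m,n})\geq n^2+\tfrac19\, n^{4/3}m^{2/3}.
$$
\end{theorem}

The case studied by Hopcroft--Kerr and Brockett--Dobkin needs a separate argument, and we obtain a smaller exponent:

\begin{theorem}\label{two}
Over every field and for every $n\ge1$,
$$
\R(\M{n,2,n})> n^2+\tfrac1{10}\,n^{5/4}.
$$
\end{theorem}

The substitution method, used alone, removes one multiplication for each variable, so it cannot go beyond the total number $n^2+2mn$ of entries of the three matrices. The excess in Theorem \ref{main} is larger than $2mn$ by a factor of order $(n/m)^{1/3}$. This is relevant even when $m$ is proportional to $n$: for $n=8000m$ the excess is at least $\frac{20}9mn$. The table gives some values of the first inequality of Theorem \ref{main}, with $l=n$, $p=q$ and $h=k$.
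$$
\begin{array}{rrrrr}
m& n& k& \text{excess at least}& 2mn\\[2pt]
3&10^3&10&3{,}312&6{,}000\\
3&10^6&100&33{,}331{,}112&6{,}000{,}000\\
3&10^9&1000&333{,}333{,}111{,}112&6{,}000{,}000{,}000\\
101&5\cdot10^7&100&83{,}327{,}778{,}149&10{,}100{,}000{,}000
\end{array}
$$

\medskip

Our argument resembles in outline the work of Landsberg and Micha{\l}ek \cite{LM} on the border rank of square matrix multiplication. They remove variables by substitution, use a Borel group to arrange that the removed variables form a Young diagram, and then estimate the rank of an auxiliary linear map. We also let a Young diagram decide which variables to remove. Here, however, the purpose of the substitution is to make the {\it products} of the remaining variables in $\F^r$ easy to control, and the gain comes from the final rank estimate. That estimate is modeled on Ruzsa's covering lemma and on the sumset inequality
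$$
|A+D|\,|B|\,|C|\le |A+B|\,|B+C|\,|C+D|,
$$
see \cite{Ruz}. Analogues of such inequalities for subspaces of fields and algebras were developed by Lecouvey \cite{Lec} and Beck--Lecouvey \cite{BL}. The proof of Theorem \ref{two} was suggested by the Gaussian maps of \cite{Wahl}. All that we need is proved below.

The proof of Theorem \ref{main} applies to any sum of $m$ outer products whose outputs are identified with one another by arbitrary linear isomorphisms. We call such a map a {\it twisted product} of format $(l,m,n)$, see Definition \ref{twisted}. For this larger class, the exponent $4/3$ is exact when $m=3$:

\begin{proposition}\label{limits}
Over every field:
\begin{enumerate}
\item If $n$ is a cube, there is a twisted product of format $(n,3,n)$ of rank at most $n^2+6n^{4/3}$.
\item For every $n$ there is a twisted product of format $(n,2,n)$ of rank at most $n^2+2n$.
\item For every $m$ and infinitely many $n$ there is a twisted product of format $(n,m,n)$ of rank at most $n^2+m^2n^{3/2}$.
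\end{enumerate}
\end{proposition}

We do not determine the true order of the excess of $\M{n,m,n}$ itself. Our arguments also give nothing new for square matrices or for border rank. Section \ref{limitsect} explains some of the obstacles.

\section{Preliminaries}

Extending the field cannot increase the rank, so from now until the end of \S\ref{twosect} we assume that $\F$ is infinite. For subspaces $S,S'\subset\F^r$, we write $SS'$ for the span of the products $ss'$ with $s\in S$, $s'\in S'$. Likewise, $\mu(A,B)$ denotes the span of the values of a bilinear map $\mu$ on $A\times B$.

\begin{definition}\label{twisted}
A bilinear map $T:X\times Y\to O$ is a {\it twisted product of format $(l,m,n)$} if there are decompositions $X=X_1\oplus\dots\oplus X_m$ and $Y=Y_1\oplus\dots\oplus Y_m$, with $\dim X_i=l$ and $\dim Y_i=n$, such that
\begin{enumerate}
\item $T(X_i,Y_j)=0$ for $i\neq j$,
\item $T$ induces an isomorphism $X_i\ot Y_i\to O$ for each $i$.
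\end{enumerate}
For $I\subset\{1,\dots,m\}$ put $X_I=\bigoplus_{i\in I}X_i$ and $Y_I=\bigoplus_{i\in I}Y_i$.
\end{definition}

The map $\M{l,m,n}$ is a twisted product: $X_i$ is the $i$-th column of the first matrix and $Y_i$ is the $i$-th row of the second. Twisted products remain so under field extension.

Given an expression \eqref{decomp} for a twisted product, we write
$$
r=ln+e,\qquad N=\ker\zeta .
$$
Since $\zeta$ is surjective, $\dim N=e$. For subspaces $X'\subset X$ and $Y'\subset Y$,
\begin{equation}\label{inN}
T(X',Y')=0\quad\Longrightarrow\quad \xi(X')\eta(Y')\subset N .
\end{equation}
Thus if $e$ is small, many products of large subspaces of $\F^r$ are small. The next lemma turns a small product into a covering. The last step of its proof is a classical argument of Flanders \cite{Fla}.

\begin{lemma}\label{cover}
Let $\mu:A\times B\to C$ be a bilinear map of finite dimensional spaces with $\dim\mu(A,B)\le e$, and let $k\geq1$. There exist $a_1,\dots,a_k\in A$ and a subspace $B_0\subset B$ such that
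\begin{enumerate}
\item $B_0$ has codimension at most $e/k$ in $B$,
\item $\mu(A,B_0)\subset \mu(a_1,B)+\dots+\mu(a_k,B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(a_1,\dots,a_k)\in A^k$ let $S_i=\mu(a_1,B)+\dots+\mu(a_i,B)$, with $S_0=0$. Each $\dim S_i$ attains its maximum on a nonempty Zariski open subset of $A^k$. As $\F$ is infinite, we may fix a tuple that attains all these maxima. Put $\lambda_i=\dim S_i/S_{i-1}$. By our choice, $\lambda_i$ is the largest rank of a map
$$
B\to C/S_{i-1},\qquad b\mapsto \mu(a,b),
$$
as $a$ ranges over $A$.

(1) Since $S_{i-1}\subset S_i$, we have $\lambda_i\ge\lambda_{i+1}$. So $\lambda=(\lambda_1,\dots,\lambda_k)$ is a Young diagram with at most $e$ boxes, and its last row satisfies $\lambda_k\le e/k$. For $a\in A$, let $\bar a:B\to C/S_{k-1}$ be the map above, and set $B_0=\ker\bar a_k$. Its codimension is $\lambda_k$.

(2) Suppose that $a\in A$ and $b\in B_0$ satisfy $\mu(a,b)\notin S_k$. Choose $b_1,\dots,b_{\lambda_k}\in B$ whose images under $\bar a_k$ form a basis of $S_k/S_{k-1}$. The $\lambda_k+1$ vectors
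$$
(\bar a_k+t\bar a)(b_1),\ \dots,\ (\bar a_k+t\bar a)(b_{\lambda_k}),\ \bar a(b)
$$
are independent for $t=0$, hence for some $t\neq0$. For this $t$ they all lie in the image of $\bar a_k+t\bar a$, because $(\bar a_k+t\bar a)(b)=t\bar a(b)$. This contradicts the maximality of $\lambda_k$.
\end{proof}

\begin{remark}
In general bases of $A$ and $B$, the lexicographic initial subspace of the image of $\mu^*:C^*\to A^*\ot B^*$ is Borel-fixed, and $\lambda$ consists of the first $k$ rows of its diagram. For border rank one may pass to such a fixed point, as is done in \cite{LM}. We cannot do so, since the limit need not come from multiplication in $\F^r$. Lemma \ref{cover} instead produces from the diagram an actual subspace $B_0$ to which we can restrict.
\end{remark}

Restricting to $B_0$ may kill some of the $r$ multiplications. The following form of the substitution method (see \cite{Pan66,AFT}) bounds their number. For a subspace $S\subset \F^r$, let $Z(S)\subset\{1,\dots,r\}$ be the set of coordinates that vanish identically on $S$.

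\begin{proposition}\label{subs}
Fix an expression \eqref{decomp} for a twisted product of format $(l,m,n)$, with $r=ln+e$, and let $I\subset\{1,\dots,m\}$ be nonempty.
\begin{enumerate}
\item If $B_0\subset Y_I$ has codimension at most $\rho$, then $|Z(\eta(B_0))|\le e+l\rho/|I|$.
\item If $C_0\subset X_I$ has codimension at most $\rho$, then $|Z(\xi(C_0))|\le e+n\rho/|I|$.
\end{enumerate}
\end{proposition}

\begin{proof}
By symmetry it suffices to prove (1). For $i\in I$, let $B_i$ be the projection of $B_0$ to $Y_i$. As $B_0\subset\bigoplus_{i\in I} B_i$, the codimensions of the $B_i\subset Y_i$ add up to at most $\rho$. Fix $i$ for which this codimension is at most $\rho/|I|$. By Definition \ref{twisted},
$$
\dim T(X_i,B_0)=\dim T(X_i,B_i)=l\dim B_i\ge ln-l\rho/|I| .
$$
On the other hand, $T(X_i,B_0)$ is the image under $\zeta$ of $\xi(X_i)\eta(B_0)$, whose elements vanish on $Z(\eta(B_0))$. So its dimension is at most $r-|Z(\eta(B_0))|$.
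\end{proof}

We will use two more facts. Since $\F$ is infinite, every subspace $S\subset \F^r$ contains a vector whose set of zero coordinates is exactly $Z(S)$. And if $f\in\F^r$ has at most $d$ zero coordinates, then for every subspace $S\subset\F^r$,
\begin{equation}\label{unit}
\dim fS\ \geq\ \dim S-d .
\end{equation}

\section{Proof of Theorem \ref{main}}

We begin by deducing the second inequality from the first. Let $l=n$ and $3\le m\le n$, and take $p=\lfloor\frac{m-1}2\rfloor$, $q=\lceil\frac{m-1}2\rceil$. Then $\frac1p+\frac1q\le\frac6m$. This is an equality for $m=3$, and for $m\ge4$ it follows from $pq\geq m(m-2)/4$. Put $\tau=(n/m)^{1/3}\ge1$ and $h=k=\lceil\tau\rceil$, so that $\tau\le k\le2\tau$. The denominator in the first inequality is at most
$$
k^2+\frac{6\tau^3}{k}+2 .
$$
The function $k^2+6\tau^3/k$ is convex, and it equals $7\tau^2$ at both $k=\tau$ and $k=2\tau$. Hence the denominator is at most $9\tau^2$, and the excess is at least $n^2/(9\tau^2)=\frac19n^{4/3}m^{2/3}$.

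\medskip

We now prove the first inequality, for an arbitrary twisted product $T$ of format $(l,m,n)$. Fix an expression \eqref{decomp} with $r=ln+e$. Split $\{2,\dots,m\}$ into a set $J$ of size $p$ and a set $I$ of size $q$, and put
$$
A=X_1,\qquad B=Y_J,\qquad C=X_I,\qquad D=Y_1 .
$$
Then $T$ vanishes on $A\times B$, on $C\times B$ and on $C\times D$. By \eqref{inN},
\begin{equation}\label{path}
\xi(A)\eta(B)\subset N,\qquad \xi(C)\eta(B)\subset N,\qquad \xi(C)\eta(D)\subset N .
\end{equation}
In contrast, $\zeta$ maps $\xi(A)\eta(D)$ onto $O$, so
\begin{equation}\label{big}
\dim \xi(A)\eta(D)\ge ln .
\end{equation}

There are two steps. In the first we use substitution to find vectors $b\in B$ and $c\in C$ whose images in $\F^r$ have few zeros and satisfy a covering relation. In the second we estimate, from both sides, the rank of multiplication by $\eta(b)\xi(c)$ on $\xi(A)\eta(D)$.

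\bigskip

{\bf Part 1)} Apply Lemma \ref{cover} to the map $A\times B\to N$, $(x,y)\mapsto\xi(x)\eta(y)$, with parameter $h$. We obtain $a_1,\dots,a_h\in A$ and $B_0\subset B$ of codimension at most $e/h$. By Proposition \ref{subs}(1), there is $b\in B_0$ such that $\eta(b)$ has at most $e+\frac{le}{hp}$ zero coordinates. Since $b\in B_0$,
\begin{equation}\label{cov1}
\eta(b)\,\xi(A)\subset\sum_{j=1}^h\xi(a_j)\,\eta(B).
\end{equation}

Next apply Lemma \ref{cover} to the map $B\times C\to N$, $(y,x)\mapsto\eta(y)\xi(x)$, with parameter $k$. We obtain $b_1,\dots,b_k\in B$ and $C_0\subset C$ of codimension at most $e/k$. By Proposition \ref{subs}(2), there is $c\in C_0$ such that $\xi(c)$ has at most $e+\frac{ne}{kq}$ zero coordinates. Since $c\in C_0$,
\begin{equation}\label{cov2}
\xi(c)\,\eta(B)\subset\sum_{i=1}^k\eta(b_i)\,\xi(C).
\end{equation}

\bigskip

{\bf Part 2)} Let $f=\eta(b)\xi(c)$. The algebra $\F^r$ is commutative and associative, so \eqref{cov1}, \eqref{cov2} and the last inclusion in \eqref{path} give, in turn,
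\begin{align*}
f\,\xi(A)\eta(D)&\subset\sum_{j=1}^h\xi(a_j)\,\xi(c)\,\eta(B)\,\eta(D)\\
&\subset\sum_{j=1}^h\sum_{i=1}^k\xi(a_j)\,\eta(b_i)\,\xi(C)\,\eta(D)\\
&\subset\sum_{j=1}^h\sum_{i=1}^k\xi(a_j)\,\eta(b_i)\,N .
\end{align*}
The last space is a sum of $hk$ subspaces, each of dimension at most $e$.

The vector $f$ has at most $2e+\frac{le}{hp}+\frac{ne}{kq}$ zero coordinates. By \eqref{unit} and \eqref{big},
$$
ln-2e-\frac{le}{hp}-\frac{ne}{kq}\ \le\ \dim f\,\xi(A)\eta(D)\ \le\ hke .
$$
Solving for $e$ gives the first inequality of Theorem \ref{main}. \qed

\begin{remark}
The number of variables removed in Part 1 is of the order of $mn$, and the multiplications they kill are counted as a loss. This is the opposite of their usual role in the substitution method, and it is the reason the bound is not limited by the number of variables.
\end{remark}

\section{Proof of Theorem \ref{two}}\label{twosect}

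Fix an expression \eqref{decomp} for $\M{n,2,n}$ with $r=n^2+e$. We will prove that if $h,k$ are positive integers and $s:=\lfloor e/h\rfloor<n$, then
\begin{equation}\label{twoineq}
n^2\le (hk+s+3)\,e+ns+\frac{ne}k .
\end{equation}
This implies the theorem. Indeed, put $\tau=n^{1/4}$ and suppose that $e\le\tau^5/10$. Take $h=\lceil\tau^2\rceil\le2\tau^2$ and $k=\lceil\tau\rceil\le2\tau$. Then $s\le\tau^3/10<n$, and the right hand side of \eqref{twoineq} is at most
$$
\Big(4\tau^3+\frac{\tau^3}{10}+3\Big)\frac{\tau^5}{10}+\frac{\tau^7}{10}+\frac{\tau^8}{10}\ \le\ \frac{91}{100}\,\tau^8\ <\ n^2,
$$
a contradiction.

\medskip

Let $U=W=\F^n$. For $i=1,2$, let $x_i(u)\in\F^r$ be the image under $\xi$ of the matrix whose $i$-th column is $u\in U$ and whose other column is zero. Let $y_i(w)\in \F^r$ be the image under $\eta$ of the matrix whose $i$-th row is $w\in W$ and whose other row is zero. Then
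$$
\zeta\big(x_i(u)y_j(w)\big)=\delta_{ij}\,u\ot w .
$$
Hence $\dim x_2(U)y_2(W)\geq n^2$ and $x_1(U)y_2(W)\subset N$. Moreover, the two outer products have the {\it same} output, so the bilinear map
$$
\mu(u,w)=x_2(u)y_2(w)-x_1(u)y_1(w)
$$
also takes its values in $N$. This last fact will replace the third block used in the previous section.

\bigskip

{\bf Part 1)} For $P\subset\{1,\dots,r\}$, let $\rho_P$ be the rank of the linear map $w\mapsto y_2(w)|_P$ on $W$. Choose a subspace $W'\subset W$ of dimension $s+1$ on which, for every $P$, this map has rank $\min(s+1,\rho_P)$. Such a subspace exists because $s+1\le n$ and we are imposing finitely many nonempty Zariski open conditions on a tuple in $W^{s+1}$.

Apply Lemma \ref{cover} to $\mu:U\times W'\to N$ with parameter $h$. We obtain $u_1,\dots,u_h\in U$ and a subspace $W_0\subset W'$, of codimension at most $s$ in $W'$, with
\begin{equation}\label{cov3}
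\mu(U,W_0)\subset\sum_{j=1}^h\mu(u_j,W').
\end{equation}
Let $P=Z(y_2(W_0))$. The map $w\mapsto y_2(w)|_P$ kills $W_0$, so it has rank at most $s$ on $W'$. By the choice of $W'$, it follows that $\rho_P\le s$. Thus the kernel of this map has codimension at most $s$ in all of $W$. Proposition \ref{subs}(1), applied to this kernel with $I=\{2\}$, gives $|P|\le e+ns$. We may therefore fix $\beta\in W_0$ such that $y_2(\beta)$ has at most $e+ns$ zero coordinates.

Next apply Lemma \ref{cover} to $W\times U\to N$, $(w,u)\mapsto y_2(w)x_1(u)$, with parameter $k$, and then Proposition \ref{subs}(2) with $I=\{1\}$. We obtain $v_1,\dots,v_k\in W$ and $\alpha\in U$ such that $x_1(\alpha)$ has at most $e+ne/k$ zero coordinates and
$$
x_1(\alpha)\,y_2(W)\subset\sum_{i=1}^k y_2(v_i)\,x_1(U).
$$
Multiplying by $y_2(W)$ and using $x_1(U)y_2(W)\subset N$, we get
\begin{equation}\label{cov4}
x_1(\alpha)\,y_2(W)\,y_2(W)\subset\sum_{i=1}^k y_2(v_i)\,N .
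\end{equation}

\bigskip

{\bf Part 2)} Let $u\in U$. By \eqref{cov3} there are $w_1,\dots,w_h\in W'$ with $\mu(u,\beta)=\sum_j\mu(u_j,w_j)$, that is,
$$
x_2(u)y_2(\beta)=\Big(x_1(u)y_1(\beta)-\sum_{j=1}^h x_1(u_j)y_1(w_j)\Big)+\sum_{j=1}^h x_2(u_j)y_2(w_j).
$$
The expression in parentheses lies in $y_1(W')x_1(U)$, since $\beta\in W'$. Multiplying by $y_2(W)$ and letting $u$ vary, we obtain
$$
y_2(\beta)\,x_2(U)y_2(W)\subset y_1(W')\,N+\sum_{j=1}^h x_2(u_j)\,y_2(W)\,y_2(W).
$$
Now put $f=x_1(\alpha)y_2(\beta)$. By \eqref{cov4},
$$
f\,x_2(U)y_2(W)\subset x_1(\alpha)\,y_1(W')\,N+\sum_{j=1}^h\sum_{i=1}^k x_2(u_j)\,y_2(v_i)\,N .
$$
The right hand side has dimension at most $(s+1)e+hke$. The vector $f$ has at most $2e+ns+ne/k$ zero coordinates, so by \eqref{unit} the left hand side has dimension at least $n^2-2e-ns-ne/k$. Comparing the two gives \eqref{twoineq}. \qed

\section{Twisted products and the limits of the method}\label{limitsect}

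In this section $\F$ is again arbitrary. The construction below is in the spirit of Pan's trilinear aggregation \cite{Pan80} and of the simultaneous double product property of \cite{CKSU}.

\begin{definition}
Let $\Omega$ be a set of size $2a$, let $\mathcal S=(S_1,\dots,S_m)$ be subsets of $\Omega$ of size $a$, and let $t\geq1$. Write $[t]=\{1,\dots,t\}$, and let $O$ be the space of functions $[t]^\Omega\to\F$. Let $X_i$ be a copy of the space of functions that depend only on the coordinates in $S_i$, and let $Y_i$ be a copy of the space of functions that depend only on the coordinates in $\Omega\setminus S_i$. Define
$$
T_{\mathcal S,t}:\ \bigoplus_i X_i\times\bigoplus_i Y_i\to O,\qquad \big((x_i),(y_i)\big)\mapsto\sum_{i=1}^m x_iy_i .
$$
This is a twisted product of format $(n,m,n)$ with $n=t^a$.
\end{definition}

\begin{proof}[Proof of Proposition \ref{limits}]
We have
$$
\sum_i x_iy_i=\Big(\sum_i x_i\Big)\Big(\sum_j y_j\Big)-\sum_{i\ne j}x_iy_j .
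$$
The first product costs $t^{2a}=n^2$ multiplications. The function $x_iy_j$ depends only on the coordinates in $S_i\cup(\Omega\setminus S_j)$, a set of size $a+|S_i\cap S_j|$. Hence
\begin{equation}\label{upper}
\R(T_{\mathcal S,t})\le n^2+\sum_{i\neq j}t^{\,a+|S_i\cap S_j|}.
\end{equation}

For (1), take $\Omega=\{1,\dots,6\}$ and the sets $\{1,2,3\}$, $\{3,4,5\}$, $\{5,6,1\}$. Any two of them share one element, so the sum in \eqref{upper} equals $6t^4=6n^{4/3}$.

For (2), take $\Omega=\{1,2\}$ and the sets $\{1\}$, $\{2\}$. The sum equals $2t=2n$.

For (3), take $\Omega=\F_2^d$ with $d\ge2$ and $2^d>m$, and let the $S_i$ be distinct linear hyperplanes. Then $|S_i\cap S_j|=a/2$ for $i\ne j$, and the sum is at most $m^2n^{3/2}$.
\end{proof}

\begin{corollary}
As $n$ runs over the cubes, the least rank of a twisted product of format $(n,3,n)$ lies between $n^2+(\frac13-o(1))n^{4/3}$ and $n^2+6n^{4/3}$.
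\end{corollary}

\begin{proof}
The first inequality of Theorem \ref{main} was proved for all twisted products. Apply it with $p=q=1$ and $h=k=n^{1/3}$, so that the denominator is $3n^{2/3}+2$. The upper bound is Proposition \ref{limits}(1).
\end{proof}

Thus an argument that uses only Definition \ref{twisted} cannot improve the exponent $4/3$ for $m=3$, and it cannot pass $3/2$ for any fixed $m$.

\begin{example}
The twisted product in Proposition \ref{limits}(2) is
$$
(u_1,u_2;\,w_1,w_2)\mapsto u_1\ot w_1+w_2\ot u_2 .
$$
It differs from $\M{n,2,n}$ only in that the second outer product is transposed. Its excess is at most $2n$, while by Theorem \ref{two} that of $\M{n,2,n}$ is more than $\frac1{10}n^{5/4}$. This shows why the map $\mu$ was needed in \S\ref{twosect}.
\end{example}

\begin{example}
Let $T:X\times Y\to O$ be a twisted product of format $(l,m,n)$. Make
$$
\mathcal A=\F\oplus X\oplus Y\oplus O
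$$
into an algebra with unit $1\in\F$ by setting $xy=yx=T(x,y)$ for $x\in X$, $y\in Y$, and setting all other products among $X$, $Y$ and $O$ equal to zero. It is commutative and associative. Then \eqref{decomp} holds with $\F^r$ replaced by $\mathcal A$, where $\xi,\eta$ are the inclusions and $\zeta$ is the projection to $O$. Here
$$
\dim\mathcal A=ln+m(l+n)+1 .
$$
So no argument that is valid in all commutative algebras can give an excess larger than $m(l+n)+1$. This is a form of the cactus barrier, see \cite{Buc}.

Our proofs avoid this barrier in Proposition \ref{subs}. Together with \eqref{unit}, it says that a subspace of small codimension still contains an element that is nearly invertible in $\F^r$. In $\mathcal A$, by contrast, all of $X$ and $Y$ are nilpotent. Since limits of the algebras $\F^r$ can contain nilpotents, this step does not carry over to border rank. We do not know whether the border rank of $\M{n,m,n}$ is $n^2+O(n)$ for fixed $m\geq 2$.
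\end{example}

\end{document}
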